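\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathfrak{C}}
\newcommand{\cD}{\mathfrak{D}}
\newcommand{\cS}{\mathfrak{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\Alg}{\mathrm{Alg}}

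\begin{document}
\title{A Sweedler type Correspondence for all Coideals\\ of a Comatrix Coring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sweedler described all the coideals of the canonical coring of an extension of division rings. For comatrix corings, Cuadra and G\'omez-Torrecillas described those whose factor coring is simple cosemisimple. We classify all the coideals of every comatrix coring, by means of families of submodules of a free module of countable rank. In the semisimple case these families amount to the lattices that contain a given von Neumann frame. We also extend the correspondence with subrings from simple artinian to von Neumann regular subrings, and we determine when the simple artinian ones account for every coideal. Duality gives a Jacobson-Bourbaki theorem for arbitrary subrings of a semisimple ring.
\end{abstract}

\section*{Introduction}

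Let $D\subseteq E$ be division rings. Sweedler's predual of the Jacobson-Bourbaki Theorem \cite[Theorem 2.1]{Sw} says that $C\mapsto \Ker(E\otimes_DE\to E\otimes_CE)$ is a bijection from the intermediate division rings onto the set of \emph{all} coideals of $E\otimes_DE$. Cuadra and G\'omez-Torrecillas \cite{CG} carried this result over to comatrix corings. Let $\Sigma$ be a finitely generated projective right module over a ring $A$, let $B$ be a subring of $S=\End(\Sigma_A)$, and put $\cC=\Sigma^*\otimes_B\Sigma$. Their main theorem \cite[Theorem 2.4]{CG} matches the simple artinian rings $B\subseteq C\subseteq S$ with the coideals $J$ such that $\cC/J$ is simple cosemisimple. For $A$ local, it adds that conjugacy of the subrings is equivalent to isomorphism of the factor corings. Unlike Sweedler's theorem, it does not reach every coideal, even when $S$ is simple artinian. \par\smallskip

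Sweedler's theorem has also been extended in the presence of a Hopf algebra action. Amano and Masuoka \cite{AM} did so for commutative artinian simple module algebras, and Skryabin \cite[Theorem 1.1]{Sk} for artinian quotient rings of residually finite-dimensional Hopf algebras. These results concern the coideals that are stable under the action, and show that they come from subrings. We know of no earlier classification that includes the coideals which do not. \par\smallskip

The purpose of this paper is to classify all the coideals of $\cC$, with no hypothesis on $A$ or $B$. Our main theorem (Theorem \ref{main}) puts them in bijection with the families of submodules of $S^{(\Nat)}$ that satisfy three axioms. Such a family is a lattice exactly when the corresponding factor coring of $S\otimes_BS$ is left flat (Proposition \ref{flat}). The third axiom is the least transparent one: it asks for the existence of certain linear maps. It becomes a continuity condition when $S$ is von Neumann regular, and it disappears when $S$ is semisimple (Theorem \ref{lattice}). In the last case, if $\{e_i\}$ denotes the standard basis,
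\begin{quote}
\emph{the coideals of $\cC$ correspond bijectively to the lattices of finitely generated submodules of $S^{(\Nat)}$ that contain $(e_i+e_jb)S$ for all $i\neq j$ and $b\in B$.}
\end{quote}
The subring attached to a coideal in \cite{CG} is the coordinate ring of its lattice. No finite number of coordinates suffices, already for $S$ a ring of $2\times2$ matrices over a field (Example \ref{arity}). These results are in Section \ref{coideals}, after a reduction to Sweedler corings in Section \ref{comatrix}. \par\smallskip

Section \ref{subrings} returns to subrings and strengthens both assertions of \cite[Theorem 2.4]{CG}. The bijection extends to all regular subrings (Theorem \ref{regular}); this is an application of the descent theorem of \cite{EG}. In the conjugacy statement, the local hypothesis can be replaced by invariant basis number for $S$, and this is sharp (Theorem \ref{conj}). We also find exactly when the simple artinian subrings give all the coideals (Theorem \ref{range}). Section \ref{dual} contains the dual correspondence. \par\smallskip

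Several of the ideas used have a history. Recovering a coring from its comodules is the principle of Tannaka duality \cite{De,Sz,Sc}, and our second axiom is modelled on the split equalizers of Beck's theorem, whose role for Galois corings is explained in \cite{Go}. Replacing invariant elements by invariant relations is the method of Krasner's Galois theory \cite{Kr}, and the calculus of frames is von Neumann's \cite{vN}. The proofs in Section \ref{coideals} are direct and do not rely on these theories. \par\bigskip

We now fix the notation. Rings are associative and unitary, and subrings contain the unit. Throughout, $A$, $\Sigma\neq0$, $S$, $B$ and $\cC$ are as above, and $\Sigma^*=\Hom_A(\Sigma,A)$. \emph{Semisimple} means semisimple artinian, and \emph{regular} means von Neumann regular. A ring is regular if and only if all its right modules are flat; this condition is left-right symmetric, and it implies that finitely generated submodules of free modules are direct summands \cite[Chapter 1]{Gd}. A \emph{lattice of submodules} is a set of submodules closed under binary sums and intersections.

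For corings we refer to \cite{BW}. A \emph{coideal} of an $A$-coring $(\cD,\Delta,\epsilon)$ is a subbimodule $J$ such that $\epsilon(J)=0$ and $\Delta(J)$ maps to zero in $\cD/J\otimes_A\cD/J$. Equivalently, the latter condition says that $\Delta(J)$ lies in the sum of the images of $J\otimes_A\cD$ and $\cD\otimes_AJ$. The categories of right modules and right comodules are denoted by $\MM_A$ and $\MM^{\cD}$. If ${}_A\cD$ is flat, then $\MM^{\cD}$ is a Grothendieck category and the forgetful functor is exact. The coring is \emph{cosemisimple} if ${}_A\cD$ is flat and $\cD$ is a semisimple right comodule, in which case every right comodule is semisimple \cite[Theorem 3.1]{EGL}.

\section{Comatrix corings, descent and Sweedler corings}\label{comatrix}

Choose a finite dual basis $\{(x_i^*,x_i)\}$ of $\Sigma_A$. The structure maps of $\cC$ and its coaction on $\Sigma$ are
\[
\Delta(\varphi\otimes_Bx)=\sum_i\varphi\otimes_Bx_i\otimes_Ax_i^*\otimes_Bx,\qquad
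\epsilon(\varphi\otimes_Bx)=\varphi(x),\qquad
x\mapsto\sum_ix_i\otimes_Ax_i^*\otimes_Bx.
\]
For a ring $B\subseteq C\subseteq S$ and a coideal $J$ of $\cC$, put
\[
\JJ(C)=\Ker(\cC\to\Sigma^*\otimes_C\Sigma),\qquad \RR(J)=\End(\Sigma_{\cC/J}).
\]
These maps preserve inclusions and satisfy $C\subseteq\RR\JJ(C)$ and $\JJ\RR(J)\subseteq J$ \cite[Proposition 2.1]{CG}. We call $J$ \emph{Galois} if $J=\JJ\RR(J)$, that is, if $J=\JJ(C)$ for some $C$. The descent theorem will be used in the following form.

\begin{theorem}\cite[Theorems 3.2 and 3.10]{EG}\label{descent}
\begin{enumerate}[(1)]
\itemsep 0pt
\item Let $B\subseteq C\subseteq S$ with ${}_C\Sigma$ faithfully flat, and let $\cD=\Sigma^*\otimes_C\Sigma$. Then ${}_A\cD$ is flat, $\RR\JJ(C)=C$, and $-\otimes_C\Sigma:\MM_C\to\MM^{\cD}$ is an equivalence.
\item Let $J$ be a coideal and $\cD=\cC/J$. If ${}_A\cD$ is flat and $\Sigma$ is a finitely generated projective generator of $\MM^{\cD}$, then $J$ is Galois and $\Sigma$ is faithfully flat over $\RR(J)$.
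\end{enumerate}
\end{theorem}

Taking $\Sigma=A=S$ gives the Sweedler coring $\cS=S\otimes_BS$. We show that $\cC$ and $\cS$ have the same coideals, although $\Sigma_A$ need not be a generator. For $x\in\Sigma$ and $\varphi\in\Sigma^*$, write $\varphi x=\varphi(x)\in A$, and let $x\varphi\in S$ be the map $y\mapsto x\varphi(y)$. Then $\sum_ix_ix_i^*=1$. There are products $\Sigma\times\cC\times\Sigma^*\to\cS$ and $\Sigma^*\times\cS\times\Sigma\to\cC$ given by
\[
x(\psi\otimes y)\varphi=x\psi\otimes y\varphi,\qquad \varphi(s\otimes t)x=\varphi s\otimes tx .
\]
A product of subsets will mean the additive span of the products of their elements.

\begin{proposition}\label{morita}
The map $J\mapsto\widehat J=\Sigma J\Sigma^*$ is an order isomorphism from the coideals of $\cC$ onto those of $\cS$. It sends $\JJ(C)$ to $\Ker(\cS\to S\otimes_CS)$, and
\[
\RR(J)=\{s\in S: s\otimes1-1\otimes s\in\widehat J\,\}.
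\]
\end{proposition}

\begin{proof}
Let $T=\Sigma^*\Sigma=\epsilon(\cC)$. Applying $\epsilon\otimes id$ and $id\otimes\epsilon$ to $\Delta(J)$ gives $J=TJ=JT$. Hence $\Sigma^*\widehat J\,\Sigma=TJT=J$. On the other hand, $\Sigma(\Sigma^*K\Sigma)\Sigma^*=K$ for every subbimodule $K$ of $\cS$. So it suffices to see that $J\mapsto\widehat J$ and $K\mapsto\Sigma^*K\Sigma$ take coideals to coideals.

Identify $\cC\otimes_A\cC=\Sigma^*\otimes_BS\otimes_B\Sigma$ and $\cS\otimes_S\cS=S\otimes_BS\otimes_BS$. Both comultiplications insert $1$ in the middle, so multiplication of the outer factors by elements of $\Sigma$ and $\Sigma^*$ commutes with $\Delta$, and also with $\epsilon$. For $c,c'\in\cC$, $d,d'\in\cS$, $x,y\in\Sigma$ and $\varphi,\psi\in\Sigma^*$ we have
\[
x\big(c\,\psi(y)\otimes_Ac'\big)\varphi=xc\psi\otimes_Syc'\varphi,\qquad
\varphi(d\otimes_Sd')x=\sum_i\varphi dx_i\otimes_Ax_i^*d'x .
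\]
Since $J=JT$ and $\cC=\cC T$, the first formula shows that $\widehat J$ is a coideal. The second shows that $\Sigma^*K\Sigma$ is a coideal if $K$ is.

The coideal $\JJ(C)$ is spanned by the elements $\varphi(c\otimes1-1\otimes c)x$ with $c\in C$, which gives the assertion about it. Finally, under $\Sigma\otimes_A\cC=S\otimes_B\Sigma$ the coaction is $x\mapsto1\otimes x$. Thus $s\in\RR(J)$ if and only if $(s\otimes1-1\otimes s)x\in\Sigma J$ for all $x\in\Sigma$. Multiplying on the right by $\Sigma^*$, and conversely by $\Sigma$, we see that this means $s\otimes1-1\otimes s\in\widehat J$.
\end{proof}

\section{Coideals and invariant submodules}\label{coideals}

In this section we identify $J$ with $\widehat J$ and work in $\cS$. Let $P=S^{(\Nat)}$ be the free right $S$-module of finitely supported columns $y=\sum_ie_iy_i$, and let $S^n$ be spanned by $e_1,\dots,e_n$. Denote by $\BB\subseteq\End(P_S)$ the ring of column-finite matrices with entries in $B$. For a linear map $u:P\to N$ of right $S$-modules and $y\in P$, put
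\[
u\otimes y=\sum_iu(e_i)\otimes_By_i\ \in\ N\otimes_BS=N\otimes_S\cS .
\]
Observe that $u\beta\otimes y=u\otimes\beta y$ for $\beta\in\BB$.

Let $J$ be a subbimodule of $\cS$, let $\cD=\cS/J$, and let $g\in\cD$ be the class of $1\otimes1$. For $y\in P$ write $gy=(gy_i)_i\in\cD^{(\Nat)}=P\otimes_S\cD$. For a submodule $V\subseteq P$, let $V\cD$ be the image of $V\otimes_S\cD$ in $P\otimes_S\cD$. If $\pi:P\to N=P/V$ is the projection, right exactness of the tensor product gives
\begin{equation}\label{inv}
gy\in V\cD\iff\sum_i\pi(e_i)\otimes_Sgy_i=0\ \text{ in } N\otimes_S\cD\iff\pi\otimes y\in NJ,
\end{equation}
where $NJ$ is the image of $N\otimes_SJ$ in $N\otimes_S\cS$. We call $V$ \emph{$J$-invariant} if $gV\subseteq V\cD$, and we use the same term for submodules of any free module with a given basis. If $J$ is a coideal and ${}_S\cD$ is flat, the invariant submodules are just the subcomodules.

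Let $\LL(J)$ be the set of $J$-invariant submodules of $P$. Conversely, for a set $\LL$ of submodules of $P$, let $\II(\LL)$ be the additive span of the elements
\[
u\otimes w\in\cS,\qquad\text{where } w\in W\in\LL,\quad u\in\Hom_S(P,S),\quad uW=0 .
\]
It is a subbimodule of $\Ker\,\epsilon$. Both constructions preserve inclusions.

\begin{definition}
Let $\LL$ be a set of submodules of $P$. An element $y\in P$ is \emph{$\LL$-interior} to a submodule $V$ if there are $W\in\LL$, $\beta,\gamma\in\BB$ and $h\in\End(P_S)$ such that
\begin{equation}\label{interior}
hW=0,\qquad(\beta-h\gamma)P\subseteq V,\qquad y\in\beta(\gamma^{-1}W).
\end{equation}
We call $\LL$ a \emph{$B$-system} if it has the following properties.
\begin{enumerate}[(S1)]
\itemsep 0pt
\item $P\in\LL$, and $\LL$ is closed under arbitrary sums and under images by elements of $\BB$.
\item If $V,W\in\LL$ and $(V+W)/W$ is a direct summand of $P/W$, then $V\cap W\in\LL$.
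\item Every element of every $V\in\LL$ is $\LL$-interior to $V$.
\end{enumerate}
\end{definition}

The simplest instance of \eqref{interior} is $\beta=\gamma=1$. It says that $y$ lies in some $W\in\LL$ whose inclusion in $V$ extends to a linear map $P\to V$. A set satisfying (S1) is stable under permutations of the basis. We may therefore identify $P$ with $P^m$ or $P^{(\Nat)}$ by any bijection of bases, and then direct sums of members of $\LL$ are members of $\LL$.

The classification needs two lemmas.

\begin{lemma}\label{zigzag}
Assume that $\LL$ satisfies (S1), and let $J=\II(\LL)$. Then $gy\in V\cD$ if and only if $y$ is $\LL$-interior to $V$.
\end{lemma}

\begin{proof}
Let $\pi:P\to N=P/V$ be the projection. Suppose that \eqref{interior} holds, with $y=\beta z$ and $\gamma z\in W$. Then
\[
\pi\otimes y=\pi\beta\otimes z=\pi h\gamma\otimes z=\pi h\otimes\gamma z=\sum_j\pi(e_j)\,(h_j\otimes\gamma z),
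\]
where $h_j:P\to S$ is the $j$-th coordinate of $h$. The sum is finite and $h_jW=0$, so $\pi\otimes y\in NJ$.

Conversely, suppose that $\pi\otimes y=\sum_{k=1}^m\pi(p_k)(u_k\otimes w_k)$, with $p_k\in P$, $w_k\in W_k\in\LL$ and $u_kW_k=0$. In $P^m\cong P$ put $W=\bigoplus_kW_k\in\LL$ and $w=(w_k)_k$, and define $h(z_1,\dots,z_m)=\sum_kp_ku_k(z_k)$. Then $hW=0$ and
\begin{equation}\label{zero}
\pi\otimes y-\pi h\otimes w=0\quad\text{in }N\otimes_BS .
\end{equation}

Recall the usual criterion for a relation $\sum_{i=1}^na_i\otimes s_i=0$ in $N\otimes_BS$. Extend $s_1,\dots,s_n$ to a generating family of ${}_BS$ and tensor the resulting free presentation with $N$. This yields $s_{n+1},\dots,s_r\in S$ and finitely many $f_j\in N$ and $b_{ji}\in B$ such that $\sum_ib_{ji}s_i=0$ for all $j$, while $\sum_jf_jb_{ji}$ equals $a_i$ for $i\le n$ and $0$ for $i>n$.

Apply this to \eqref{zero}, where $s_1,\dots,s_n$ list the nonzero coordinates of $y$ and of $w$. Put $z=\sum_{i\le r}e_is_i$ and $\gamma'=(b_{ji})\in\BB$. Let $\beta,\beta'\in\BB$ return the listed coordinates of $y$ and of $w$, respectively, to their original places, and kill all other coordinates. Choose $h'\in\End(P_S)$ with $\pi h'(e_j)=f_j$. Then
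\[
y=\beta z,\qquad w=\beta'z,\qquad\gamma'z=0,\qquad\pi\beta-\pi h\beta'=\pi h'\gamma' .
\]
Hence \eqref{interior} holds for the member $W\oplus0$ of $\LL$ and the maps $\beta$, $\binom{\beta'}{\gamma'}:P\to P\oplus P$ and $(h,h'):P\oplus P\to P$.
\end{proof}

\begin{lemma}\label{enough}
Let $J$ be a coideal.
\begin{enumerate}[(1)]
\itemsep 0pt
\item Every $J$-invariant submodule of a free module is a sum of countably generated $J$-invariant submodules.
\item Let $u:P\to S$ be linear and let $y\in P$ satisfy $u\otimes y\in J$. Then there are a $J$-invariant $W\subseteq P\oplus P$ and a linear map $u':P\to S$ such that $(y,0)\in W$ and $(u,u')W=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $V$ is invariant and $v\in V$, then $gv$ is a finite sum $\sum_jv_jd_j$ with $v_j\in V$ and $d_j\in\cD$. Repeat this with each $v_j$, and so on. The countably many elements obtained, together with $v$, generate an invariant submodule of $V$.

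(2) Let $F$ be the direct sum of $P$ and a free module with basis $\{e'_s:s\in S\}$. Define a linear map $\mu:F\to\cD$ by $\mu(e_i)=u(e_i)g$ and $\mu(e'_s)=sg$. It is surjective; let $K$ be its kernel. Write $k\in K$ as $\sum_eek_e$, where $e$ runs over the basis of $F$. Since each $\mu(e)$ lies in $Sg$,
\[
\sum_e\mu(e)\otimes_Sgk_e=\Delta(\mu(k))=0\quad\text{in }\cD\otimes_S\cD\cong(F/K)\otimes_S\cD .
\]
So $K$ is invariant, by \eqref{inv}. It contains $(y,0)$, and it is killed by $\epsilon\mu$, which extends $u$. By (1), $(y,0)$ lies in a countably generated invariant $W\subseteq K$. Only countably many $e'_s$ occur in $W$, so we may regard $W$ as a submodule of $P\oplus P$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $A$ be any ring, let $\Sigma$ be a finitely generated projective right $A$-module, and let $B$ be any subring of $S=\End(\Sigma_A)$. The maps
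\[
J\mapsto\LL(J),\qquad\LL\mapsto\II(\LL)
\]
are mutually inverse order isomorphisms between the set of all coideals of $\Sigma^*\otimes_B\Sigma$ and the set of all $B$-systems. Moreover,
\begin{equation}\label{coord}
\RR(J)=\{s\in S:(e_1+e_2s)S\in\LL(J)\}.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{morita} we may work in $\cS$. Let $J$ be a coideal. We first show that $\II(\LL(J))=J$. If $W$ is invariant and $uW=0$, then $u$ factors through $P/W$, and \eqref{inv} gives $u\otimes w\in J$ for all $w\in W$. Conversely, every element of $J$ has the form $u\otimes y$, and by Lemma \ref{enough}(2) it equals $(u,u')\otimes(y,0)\in\II(\LL(J))$.

Next we check that $\LL(J)$ is a $B$-system. Property (S1) is clear, because $g$ commutes with $B$. For (S2), consider the exact sequence
\begin{equation}\label{MV}
0\to P/(V\cap W)\to P/V\oplus P/W\to P/(V+W)\to0 .
\end{equation}
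The hypothesis of (S2) says that $P/W\to P/(V+W)$ splits. Hence \eqref{MV} splits and stays exact after tensoring with $\cD$. It follows that $(V\cap W)\cD=V\cD\cap W\cD$, so $V\cap W$ is invariant. Property (S3) follows from Lemma \ref{zigzag}, since $J=\II(\LL(J))$.

\smallskip
Now let $\LL$ be a $B$-system and put $J=\II(\LL)$. By (S3) and Lemma \ref{zigzag}, $\LL\subseteq\LL(J)$. To see that $J$ is a coideal, take $w\in W\in\LL$ and $u:P\to S$ with $uW=0$. By the definition of $J$, the linear map $P\to\cD$, $y\mapsto\sum_iu(e_i)gy_i$, factors through $P/W$. As $W$ is invariant, \eqref{inv} gives
\[
\sum_iu(e_i)g\otimes_Sgw_i=0\quad\text{in }\cD\otimes_S\cD .
\]
The left side is the image of $\Delta(u\otimes w)$. Thus $J$ is a coideal.

It remains to prove that every $V\in\LL(J)$ belongs to $\LL$. By (S1) and Lemma \ref{enough}(1), we may assume that $V$ is generated by $v_1,v_2,\dots$. Let $\pi:P\to P/V$ be the projection. By Lemma \ref{zigzag}, each $v_n$ is $\LL$-interior to $V$; let $W_n,\beta_n,\gamma_n,h_n$ be as in \eqref{interior}. Let $P'=P_0\oplus P_1\oplus P_2\oplus\cdots$ be a sum of copies of $P$, and put
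\[
W'_n=\{(\beta_nz,\ \gamma_nz+w):z\in P,\ w\in W_n\}\subseteq P_0\oplus P_n,\qquad W'=\sum_{n\ge1}W'_n .
\]
Each $W'_n$ is the image of $P\oplus W_n$ under a matrix over $B$. Hence $W'\in\LL$, and also $P_0\in\LL$. Since $v_n\in\beta_n(\gamma_n^{-1}W_n)$, we have $(v_n,0)\in W'_n$, so $V\subseteq P_0\cap W'$. On the other hand, \eqref{interior} shows that the map
\[
\sigma=(\pi,-\pi h_1,-\pi h_2,\dots):P'\to P/V
\]
vanishes on $W'$. Therefore $P_0\cap W'=V$, and $\sigma$ induces a retraction of $P'/W'$ onto $(P_0+W')/W'\cong P/V$. By (S2), $V\in\LL$.

Finally, $(e_1+e_2s)S$ is invariant if and only if $(g,gs)=(d,sd)$ for some $d\in\cD$, that is, $gs=sg$. Proposition \ref{morita} now gives \eqref{coord}.
\end{proof}

The restriction on intersections in (S2) cannot be removed in general.

\begin{proposition}\label{flat}
Let $J$ be a coideal. Then $\LL(J)$ is a lattice of submodules if and only if $\cD=\cS/J$ is flat as a left $S$-module.
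\end{proposition}

\begin{proof}
If ${}_S\cD$ is flat, then \eqref{MV} always stays exact after tensoring with $\cD$, so $\LL(J)$ is closed under intersections. Conversely, assume that it is. Let $I$ be a right ideal of $S$, and let $t\in I\otimes_S\cD$ map to zero in $\cD$. Write $t=\sum_iu(e_i)\otimes_Sgy_i$ with $u:P\to I$ linear and $y\in P$. Then $u\otimes y\in J$. Take $W$ as in Lemma \ref{enough}(2). The submodule $V=W\cap(P\oplus0)$ is invariant, contains $y$, and is killed by $u$. So $u:P\to I$ factors through $P/V$, and $t=0$ by \eqref{inv}.
\end{proof}

For instance, let $k$ be a field, $B=k[t^2,t^3]$ and $S=k[t]$. The element $t\otimes1-1\otimes t$ of $\cS$ is killed by $t^2$, and it is nonzero because its image in $S/t^2S\otimes_kS/t^2S$ is. Hence $\LL(0)$ is not a lattice.

\medskip
We now simplify the axioms for regular and semisimple rings. The \emph{$B$-frame} is the set of submodules $(e_i+e_jb)S$ with $i\neq j$ and $b\in B$; it includes the axes $e_iS$. The next lemma is von Neumann's construction of the ring operations from a frame \cite{vN}.

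\begin{lemma}\label{frame}
Let $\LL$ be a lattice of submodules of $P$ containing the $B$-frame. If $W\in\LL$ is contained in some $S^n$, then $\beta W\in\LL$ for all $\beta\in\BB$.
\end{lemma}

\begin{proof}
For a finite set $X\subseteq\Nat$, the submodule $S^X=\sum_{i\in X}e_iS$ belongs to $\LL$. Let $X,Y$ be disjoint nonempty finite sets, and let $\beta=(b_{ji}):S^X\to S^Y$ have entries in $B$. For $i\in X$,
\[
(e_i-\beta e_i)S=\bigcap_{j\in Y}\big((e_i-e_jb_{ji})S+S^{Y\setminus\{j\}}\big)\in\LL .
\]
Summing over $i$ gives $G=\{x-\beta x:x\in S^X\}\in\LL$. So $\beta W=(W+G)\cap S^Y\in\LL$ for every member $W\subseteq S^X$. If $X$ and $Y$ meet, factor $\beta$ through a copy of $X$ disjoint from both.
\end{proof}

Call a set $\LL$ of submodules \emph{continuous} if, whenever $v\in V\in\LL$, there are $W\in\LL$ and a finitely generated submodule $M$ of $P$ with $v\in W\subseteq M\subseteq V$. Let $\LL_f(J)$ be the set of finitely generated members of $\LL(J)$.

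\begin{theorem}\label{lattice}
Let $B$ be any subring of $S=\End(\Sigma_A)$.
\begin{enumerate}[(1)]
\itemsep 0pt
\item If $S$ is regular, then $J\mapsto\LL(J)$ is a bijection from the coideals of $\Sigma^*\otimes_B\Sigma$ onto the continuous lattices of submodules of $P$ that are closed under arbitrary sums and contain the $B$-frame.
\item If $S$ is semisimple, then $J\mapsto\LL_f(J)$ is a bijection from the coideals of $\Sigma^*\otimes_B\Sigma$ onto the lattices of finitely generated submodules of $P$ that contain the $B$-frame.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We must show that these lattices are exactly the $B$-systems. Let $\LL$ be such a lattice. Each $W\in\LL$ is the sum of the members $W\cap S^n$, so Lemma \ref{frame} gives (S1). Property (S2) is obvious. If $v\in W\subseteq M\subseteq V$ with $M$ finitely generated, then $M$ is a direct summand of $P$. Taking $\beta=\gamma=1$ and for $h$ a projection with kernel $M$, we obtain (S3).

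Conversely, let $\LL$ be a $B$-system. It is a lattice by Theorem \ref{main} and Proposition \ref{flat}, and it contains the $B$-frame by (S1). Let $v\in V\in\LL$, take $W,\beta,\gamma,h$ as in \eqref{interior}, and choose $n$ with $v\in\beta(S^n\cap\gamma^{-1}W)$. The submodule $\gamma^{-1}W$ belongs to $\LL$, being the projection of the intersection of $P\oplus W$ with the graph of $\gamma$. Since $hW=0$,
\[
v\in\beta(S^n\cap\gamma^{-1}W)\subseteq(\beta-h\gamma)S^n\subseteq V .
\]
Thus $\LL$ is continuous.

(2) Now submodules of finitely generated modules are finitely generated. If $\LL$ is as in (1), its finitely generated members form a lattice containing the $B$-frame. They determine $\LL$, because $V=\bigcup_n(V\cap S^n)$. Conversely, let $\mathcal F$ be a lattice as in (2). The directed unions of members of $\mathcal F$ form a continuous lattice, closed under arbitrary sums, whose finitely generated members are those of $\mathcal F$.
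\end{proof}

\begin{remark}\label{generated}
Part (1) applies to every $\Sigma$ when $A$ is regular, and part (2) when $A$ is semisimple. By \eqref{coord}, $\JJ(C)\subseteq J$ if and only if $\LL(J)$ contains the $C$-frame. So, for $S$ semisimple, $\LL_f(\JJ(C))$ is the lattice generated by the $C$-frame. The Galois coideals are those whose lattice is generated in this way.
\end{remark}

\begin{example}\label{arity}
Formula \eqref{coord} uses only two coordinates. We show that no finite number of coordinates determines the coideals, even when $S$ is simple artinian. Let $k$ be a field of characteristic zero, let $K=k(t)$, and let $\sigma$ be the $k$-automorphism $t\mapsto t+1$. Take $S=M_2(K)$ and $B=k$. Passing to first columns identifies the submodules of $P$ with the subspaces of $(K^2)^{(\Nat)}=K^{(\Nat)}\oplus K^{(\Nat)}$. For $r\ge1$, let $\mathcal F_r$ consist of the finite-dimensional subspaces $W_1\oplus W_2$, with $W_1,W_2\subseteq K^{(\Nat)}$, such that
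\[
W_2+\sigma W_2+\dots+\sigma^rW_2\subseteq W_1 .
\]
This is a lattice containing the $k$-frame, so $\mathcal F_r=\LL_f(J_r)$ for a coideal $J_r$. The $J_r$ are distinct. Indeed, for $y=(1,t,\dots,t^{r+1})$ the vectors $y,\sigma y,\dots,\sigma^{r+1}y$ are independent, by the Vandermonde determinant. So $W_2=Ky$ and $W_1=\sum_{j\le r}K\sigma^jy$ give a member of $\mathcal F_r$ that is not in $\mathcal F_{r+1}$.

However, if $W_2\subseteq K^n$, the chain $\sum_{j\le r}\sigma^jW_2$ is stationary from $r=n-1$ on. Hence all the $J_r$ with $r\ge n-1$ have the same invariant submodules in $S^n$. Also, \eqref{coord} gives $\RR(J_r)=k$ for every $r$. Thus infinitely many coideals have the same subring.
\end{example}

\begin{example}
For regular rings the finitely generated members are not enough. Let $S$ be the ring of locally constant functions from the Cantor set $X$ to a field $k$, and let $B=k$. Then $\cS$ and $\cS\otimes_S\cS$ are the rings of locally constant functions on $X^2$ and $X^3$. Choose a continuous surjection $q:X\to[0,1]$, and let $J$ consist of the functions vanishing on the closed equivalence relation $R=\{(x,x'):q(x)=q(x')\}$. Then $J\neq0$, and $J$ is a coideal because $R$ is reflexive and transitive. For an idempotent matrix $e$, the submodule $eS^n$ is invariant if and only if $(1-e(x))e(x')=0$ on $R$. This says that the subspace $e(x)k^n$ depends only on $q(x)$. Since $[0,1]$ is connected, that subspace is then constant. Hence $\LL_f(J)=\LL_f(0)$.

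Nor is continuity automatic. Fix $x_0\in X$. The submodules $W$ whose fibres $\{w(x):w\in W\}$ agree for all $x\neq x_0$ form a lattice, closed under arbitrary sums, that contains the $k$-frame. Continuity fails for its member $\{e_1f:f(x_0)=0\}$, whose finitely generated submodules contain no nonzero member.
\end{example}

\section{The coideals that come from subrings}\label{subrings}

We return to the $A$-coring $\cC=\Sigma^*\otimes_B\Sigma$, with $A$ arbitrary. Call an $A$-coring $\cD$ \emph{coregular} if ${}_A\cD$ is flat and every right comodule is a direct limit of finitely generated projective objects of $\MM^{\cD}$. Cosemisimple corings are coregular.

\begin{theorem}\label{regular}
The maps $\JJ$ and $\RR$ are inverse bijections between the regular rings $B\subseteq C\subseteq S$ and the coideals $J$ such that $\cC/J$ is coregular. The ring $C$ is semisimple if and only if $\cC/\JJ(C)$ is cosemisimple, and it is simple artinian if and only if $\cC/\JJ(C)$ is simple cosemisimple.
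\end{theorem}

\begin{proof}
Let $C$ be regular. Then ${}_C\Sigma$ is flat. Suppose that $I\Sigma=\Sigma$ for a right ideal $I$ of $C$. As $\Sigma_A$ is finitely generated, $e\Sigma=\Sigma$ for some idempotent $e\in I$, and so $e=1$. Thus ${}_C\Sigma$ is faithfully flat. By Theorem \ref{descent}(1), $\RR\JJ(C)=C$, the coring $\cD=\cC/\JJ(C)$ is left flat, and $\MM^{\cD}$ is equivalent to $\MM_C$. Flat modules are direct limits of finitely generated projective ones by Lazard's theorem, so $\cD$ is coregular.

Conversely, let $\cD=\cC/J$ be coregular. Call a comodule $X$ finitely presented if $\Hom_{\cD}(X,-)$ preserves direct limits. Such an $X$ is projective: it is a direct limit of projective comodules, and its identity factors through one of them. The comodule $\Sigma$ is finitely presented, because $\Hom_{\cD}(\Sigma,M)$ is the kernel of a natural map $\Hom_A(\Sigma,M)\to\Hom_A(\Sigma,M\otimes_A\cD)$. So $\Sigma$ is a finitely generated projective object.

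Let $Q$ be any finitely generated projective comodule. It embeds in $Q\otimes_A\cD$, which is a quotient of a direct sum of copies of $\Sigma$. By projectivity and finite generation, $Q$ embeds in some $\Sigma^n$. The quotient $\Sigma^n/Q$ is finitely presented, hence projective, and so $Q$ is a direct summand of $\Sigma^n$. Thus $\Sigma$ is a generator. By Theorem \ref{descent}, $J=\JJ(C)$ for $C=\RR(J)$, and $\MM_C$ is equivalent to $\MM^{\cD}$. Then every right $C$-module is flat, so $C$ is regular.

The same equivalence shows that $C$ is semisimple exactly when $\cD$ is cosemisimple. The simple artinian case is \cite[Theorem 2.4]{CG}.
\end{proof}

\begin{remark}\label{compl}
By Theorem \ref{regular} and Proposition \ref{morita}, $\cC/J$ is cosemisimple, or simple cosemisimple, if and only if $\cS/\widehat J$ is. Suppose that $S$ is semisimple. The comodule $\cS/\widehat J$ is generated by $S$, so the coring is cosemisimple exactly when $S$ is a semisimple comodule. In terms of Theorem \ref{lattice}, this says that the members of $\LL(J)$ inside $e_1S$ form a complemented lattice.
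\end{remark}

We next determine when these subrings account for every coideal. Put
\[
\overline B=\RR(0)=\{s\in S:s\otimes_B1=1\otimes_Bs\}.
\]
If $B$ is regular, then $\overline B=B$ by Theorem \ref{regular}. Call a right ideal $I$ of $S$ \emph{stable} if $\overline BI\subseteq I$.

\begin{theorem}\label{range}
The following assertions are equivalent.
\begin{enumerate}[(i)]
\itemsep 0pt
\item Every factor coring of $\cC$ is cosemisimple.
\item $S$ and $\overline B$ are semisimple, and every coideal of $\cC$ is Galois.
\item $S$ is semisimple, and every stable right ideal is generated by a central idempotent of $\overline B$.
\end{enumerate}
Moreover, every factor coring of $\cC$ is simple cosemisimple if and only if $S$ is semisimple and its only stable right ideals are $0$ and $S$.
\end{theorem}

\begin{proof}
By Proposition \ref{morita} and Remark \ref{compl} we may assume that $\cC=\cS$. Since $\JJ(\overline B)=0$, we may also assume that $B=\overline B$.

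(i) $\Rightarrow$ (ii). Apply Theorem \ref{regular}, noting that $B=\RR(0)$ and $S=\RR\JJ(S)$.

(ii) $\Rightarrow$ (iii). Let $I$ be stable. Then $B\cap I$ is an ideal of $B$, generated by a central idempotent $z$ of $B$. We have $I=zS\oplus(1-z)I$, where $(1-z)I$ is stable and meets $B$ trivially. So it suffices to show that a stable right ideal $I$ with $B\cap I=0$ is zero.

Write $I=eS$ with $e$ idempotent. Its left annihilator $L=S(1-e)$ is a right $B$-module. It is faithful, because $Lb=0$ means $b\in I$. As $B$ is semisimple, $J=L\otimes_BI$ embeds in $\cS$, as the subbimodule generated by $(1-e)\otimes e$. It is a coideal, since $(1-e)e=0$ and
\[
(1-e)\otimes1\otimes e=(1-e)\otimes e\otimes e+(1-e)\otimes(1-e)\otimes e .
\]
Let $s\in\RR(J)$. Then $s\otimes1-1\otimes s$ lies in $S\otimes_BI$, so its image $\bar s\otimes\bar1$ in $(S/B)\otimes_B(S/I)$ vanishes. The map $B\to S/I$ is a split monomorphism of left $B$-modules, whence $s\in B$. Thus $\RR(J)=B$. Since $J$ is Galois, $J=\JJ(B)=0$. A faithful module over a semisimple ring is a generator, so $L\otimes_BI=0$ forces $I=0$.

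(iii) $\Rightarrow$ (i). Let $J$ be a coideal. The $\cS/J$-comodule $S$ has finite length, and $B$ acts on it by comodule endomorphisms. Its socle is therefore a stable right ideal, equal to $zS$ for an idempotent $z\in B$. The subcomodule $(1-z)S$ has zero socle, so it is zero. Hence $S$ is a semisimple comodule, and Remark \ref{compl} applies.

For the last assertion, suppose that all factor corings are simple cosemisimple. Then (iii) holds and $B$ is simple artinian, so the only stable right ideals are $0$ and $S$. Conversely, under the stated condition (iii) holds, so each coideal is $\JJ(C)$ with $C$ semisimple. A central idempotent of $C$ generates a stable right ideal, and so it is $0$ or $1$. Hence $C$ is simple artinian.
\end{proof}

\begin{corollary}\label{sweedler}
Suppose that $S$ is simple artinian and is simple as a $B$-$S$-bimodule. Then $\JJ$ is a bijection from the simple artinian rings $B\subseteq C\subseteq S$ onto the set of all coideals of $\cC$. If $B$ and $S$ are simple artinian and the bimodule is not simple, then some coideal does not come from any subring.
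\end{corollary}

When $S$ is a division ring the hypothesis is automatic. This gives Sweedler's theorem, and also the case of a simple module $\Sigma_A$ considered in \cite[Remark 2.5]{CG}.

We finish with conjugacy. Recall that $S$ has \emph{invariant basis number} if $S^m\cong S^n$ implies $m=n$. This holds for every $\Sigma\neq0$ when $A$ is stably finite, for instance when $A$ is commutative, one-sided noetherian or semilocal. The argument below refines the one given for local rings in \cite[Theorem 2.4]{CG}.

\begin{theorem}\label{conj}
Let $C,C'$ be simple artinian subrings of $S$, of lengths $m$ and $n$.
\begin{enumerate}[(1)]
\itemsep 0pt
\item $C$ and $C'$ are conjugate in $S$ if and only if $m=n$ and the $A$-corings $\Sigma^*\otimes_C\Sigma$ and $\Sigma^*\otimes_{C'}\Sigma$ are isomorphic.
\item If $S$ has invariant basis number, the condition $m=n$ can be omitted.
\item If $A$ is an algebra over a field $k$ and $S$ does not have invariant basis number, then for some power $\Gamma$ of $\Sigma$ there are nonisomorphic simple artinian subrings of $\End(\Gamma_A)$ with isomorphic comatrix corings.
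\end{enumerate}
\end{theorem}

\begin{proof}
If $C'=aCa^{-1}$, then $m=n$ and $\varphi\otimes x\mapsto\varphi a^{-1}\otimes ax$ is an isomorphism of corings. Conversely, identify the two corings by an isomorphism. Then $\Sigma$ carries two comodule structures $\Sigma_1$ and $\Sigma_2$, with endomorphism rings $C$ and $C'$. By Theorem \ref{descent}(1) there is only one simple comodule $X$ up to isomorphism, and $\Sigma_1\cong X^m$, $\Sigma_2\cong X^n$. If $m=n$, an isomorphism $\Sigma_1\to\Sigma_2$ is a unit of $S$ that conjugates $C$ onto $C'$. In any case $\Sigma^n\cong X^{mn}\cong\Sigma^m$ as $A$-modules, so $S^n\cong S^m$. This proves (1) and (2).

For (3), suppose that $S^p\cong S^q$ with $p\neq q$. Tensoring with $\Sigma$ gives an isomorphism $\theta:\Gamma=\Sigma^p\to\Sigma^q$. Consider the subrings $M_p(k)$ and $\theta^{-1}M_q(k)\theta$ of $\End(\Gamma_A)$. For every $r\ge1$, the inclusion of the first coordinates induces an isomorphism of corings $\Sigma^*\otimes_k\Sigma\cong(\Sigma^r)^*\otimes_{M_r(k)}\Sigma^r$. So both subrings give the coring $\Sigma^*\otimes_k\Sigma$.
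\end{proof}

\section{Duality}\label{dual}

Let $S$ be semisimple. The ring $E=\End({}_BS)$ acts on $P$ coordinatewise. We give it the finite topology, in which $f$ lies in the closure of $U\subseteq E$ if it agrees on each finite subset of $S$ with some element of $U$. For $U\subseteq E$, let $\Lat(U)$ be the set of finitely generated submodules of $P$ stable under $U$. For a set $\mathcal F$ of submodules, let $\Alg(\mathcal F)$ consist of the elements of $E$ that stabilize every member of $\mathcal F$.

\begin{theorem}\label{JB}
Let $B$ be any subring of a semisimple ring $S$. Then $\Lat$ and $\Alg$ are inverse bijections between the closed subrings of $\End({}_BS)$ containing the right multiplications by $S$, and the lattices of finitely generated submodules of $P$ containing the $B$-frame.
\end{theorem}

\begin{proof}
Clearly $\Lat(U)$ is a lattice containing the $B$-frame, and $\Alg(\mathcal F)$ is a closed subring containing the right multiplications. Let $U$ be such a subring. For $y\in S^n$, the set $Uy=\{f(y):f\in U\}$ is a submodule of $S^n$. It contains $y$ and belongs to $\Lat(U)$. So every $f\in\Alg(\Lat(U))$ satisfies $f(y)\in Uy$ for all $y$, and hence $f\in U$.

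Conversely, let $\mathcal F$ be a lattice as in the statement. By Theorem \ref{lattice}(2), $\mathcal F=\LL_f(J)$ for a coideal $J$ of $\cS$. Put $\cD=\cS/J$. Each left linear map $\lambda:\cD\to S$ defines $f_\lambda\in E$ by $f_\lambda(s)=\lambda(gs)$. Let $V$ be a submodule of $P$, with projection $\pi:P\to P/V$, and let $y\in P$. Since ${}_S\cD$ is projective, $\sum_i\pi(e_i)\otimes_Sgy_i$ vanishes if and only if $\pi(f_\lambda(y))=0$ for all $\lambda$. By \eqref{inv}, $\mathcal F=\Lat(\{f_\lambda\})$. It follows that $\mathcal F=\Lat(\Alg(\mathcal F))$.
\end{proof}

If $S$ is a division ring, Corollary \ref{sweedler} and Remark \ref{generated} show that these lattices are generated by the $C$-frames of the division rings $B\subseteq C\subseteq S$. The corresponding closed subrings are the rings $\End({}_CS)$. This is the Jacobson-Bourbaki Theorem in its topological form.

\end{document}
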